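\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\mathrm{card}}

\begin{document}
\title[Bounding the symmetry breaking of local minima]
{Bounding the symmetry breaking of local minima of two-layer ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lo$ be the squared loss, under Gaussian inputs in $\R^n$, of a network of $n$ ReLU neurons fitted to a teacher network with $n$ orthonormal weight vectors. This function of an $n\times n$ matrix is invariant under permutations of the rows and of the columns. Safran and Shamir proved that it has non-global local minima, and Arjevani and Field observed that the minima found numerically have very large isotropy groups. We prove that this is true of \emph{every} local minimum. More precisely, there is a constant $C$, independent of $n$, such that the isotropy group of every local minimum contains a diagonal copy of $\Sy_p\times\Sy_q$ with $p+q\geq n-C$. Both factors are needed. We also prove that every local minimum lies at bounded distance from a signed permutation matrix and has bounded loss. As an application, $\Lo$ takes only $O(n)$ distinct values at its local minima.
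\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The problem of describing the local minima of the loss function of a neural network is a basic one in non-convex optimization. A standard test case is the teacher--student model with one hidden layer and Gaussian inputs, studied among others by Safran and Shamir \cite{SS}, Safran, Yehudai and Shamir \cite{SYS}, and Arjevani and Field \cite{AF1,AF2,AF3,AF4}. Its loss is given by an elementary formula. Even so, the rigorous results on its local minima describe particular points and particular families. In this paper we prove a structure theorem which holds for all of them.

{\bf Outline of the paper:} In \S\ref{subsec:motivation} we define the model and state the problem, and in \S\ref{subsec:earlier} we review earlier work. In \S\ref{subsec:comparison} we compare the problem with its counterpart for symmetric polynomials. The main results are stated in \S\ref{sec:main}. In \S\ref{sec:prelim} we compute the derivatives of the loss, and in \S\ref{sec:estimates} we derive estimates valid at every local minimum. The main theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:conclusion} lists some open questions.

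\subsection{Motivation}\label{subsec:motivation}
\begin{notation}
For $W\in\R^{n\times n}$ with rows $w_1,\ldots,w_n$ we denote
\[
\Lo(W)=\frac12\,\mathbb{E}\Big(\sum_{j=1}^n\max(w_j\cdot x,0)-\sum_{m=1}^n\max(x_m,0)\Big)^2,
\]
where $x$ is a standard Gaussian vector in $\R^n$. The group $\Sy_n\times\Sy_n$ acts on $\R^{n\times n}$ by permuting rows and columns, and preserves $\Lo$. For $p+q\leq n$, we denote by $\Delta(\Sy_p\times\Sy_q)$ the subgroup of pairs $(\sigma,\sigma)$ such that $\sigma$ preserves $\{1,\ldots,p\}$ and $\{p+1,\ldots,p+q\}$, and fixes the remaining indices. Local minima are not assumed to be strict.
\end{notation}

The global minima of $\Lo$ are the permutation matrices, and their isotropy groups are conjugate to the diagonal subgroup $\Delta\Sy_n$. A generic matrix has trivial isotropy. Nevertheless, Arjevani and Field \cite{AF1} found that the non-global minima reached by gradient methods have isotropy groups such as $\Delta(\Sy_{n-p}\times\Sy_p)$ with $p$ small. They related this to a ``principle of least symmetry breaking''. Experiments cannot tell whether this is a property of the function or only of the algorithm, and so one is led to the following question.
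\begin{quote}
Does every local minimum of $\Lo$ have a large isotropy group?
\end{quote}

\subsection{Earlier work}\label{subsec:earlier}
Safran and Shamir \cite{SS} gave a computer-assisted proof that non-global local minima exist for $6\leq n\leq 20$. The behavior of $\Lo$ near its global minima is studied in \cite{SYS}.

The work closest to ours is that of Arjevani and Field \cite{AF2,AF3,AF4}. They restrict the loss to the fixed subspace of a large subgroup, whose dimension does not depend on $n$. There they construct families of critical points as series in $n^{-1/2}$, and they compute the loss and the Hessian spectrum along these families. The isotropy type is an input of this method, which therefore says nothing about local minima with little or no symmetry.

More recently, Liu \cite{Liu} has studied the symmetry of critical orbits of loss functions by topological methods, and Schneider \cite{Sch} has proposed an explanation for the prevalence of symmetric critical points of invariant functions. To our knowledge, it was not known that every local minimum of $\Lo$ has even one non-trivial symmetry when $n$ is large.

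\subsection{Comparison with symmetric polynomials}\label{subsec:comparison}
For the action of $\Sy_n$ on $\R^n$ there is a general theorem of this kind. By the half-degree principle of Timofte \cite{Tim} (see also \cite{Rie}), the infimum of a symmetric polynomial of degree $d$ can be computed on points having at most $\max(2,\lfloor d/2\rfloor)$ distinct coordinates. For matrices, invariance and bounded degree force no such structure on local minima.

\begin{example}\label{ex:01}
The quartic $\sum_{j,m}w_{jm}^2(w_{jm}-1)^2$ is $\Sy_n\times\Sy_n$-invariant. Every matrix with entries in $\{0,1\}$ is a strict local minimum, and most such matrices have trivial isotropy.
\end{example}

A positive answer to the question must therefore use the specific form of $\Lo$.

\section{Main results and outline of proofs}\label{sec:main}
\subsection{Bounds on symmetry breaking}
We prove the following theorem.

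\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $n$ and every local minimum $W$ of $\Lo$, there exist $p,q\geq0$ with
\[
p+q\geq n-C,
\]
such that the isotropy group of $W$ contains a conjugate of $\Delta(\Sy_p\times\Sy_q)$.
\end{theorem}

The two factors correspond to the two signs in the next theorem. We write $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|$ for the operator norm of a matrix.

\begin{theorem}\label{thm:distance}
There is an absolute constant $C$ such that for every $n$ and every local minimum $W$ of $\Lo$, we have $\Lo(W)\leq C$, and $\|W-D\|_F\leq C$ for some signed permutation matrix $D$.
\end{theorem}

The following result shows that Theorem \ref{thm:main} is false with a single symmetric group.

\begin{theorem}\label{thm:tight}
There is an absolute constant $c>0$ such that for $0\leq p\leq cn$, the function $\Lo$ has a local minimum whose isotropy group is contained in $\Delta(\Sy_p\times\Sy_{n-p})$. These minima lie in distinct orbits for distinct $p$.
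\end{theorem}

\subsection{An application to counting}
\begin{corollary}\label{cor:count}
There is an absolute constant $C$ such that every local minimum of $\Lo$ has at most $C$ distinct entries, and $\Lo$ takes at most $Cn$ distinct values at its local minima.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} shows that restricting to fixed subspaces of bounded dimension, as in \cite{AF2,AF3}, loses no local minimum. We do not prove the stronger statement that one can take $p+q=n$ for large $n$, and we do not compute the constants.
\end{remark}

\subsection{Outline of the proofs of the main theorems}
We separate from $\Lo$ the terms of degree $0$ and $1$ of its Hermite expansion (cf.\ \cite{GLM}). Their effect on a variation can be cancelled by a very small change of all the rows together (Lemma \ref{lem:tests}). The second order condition then shows that the rows of a local minimum form a well-conditioned frame, apart from at most three directions (Proposition \ref{prop:spectral}).

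Next we rotate the network in the plane spanned by a coordinate vector and a vector of the dual frame. Arguments with planar rotations are familiar from independent component analysis and orthogonal tensor decomposition \cite{FJK,GHJY}. Here they show that all but boundedly many rows are close to signed coordinate vectors (Propositions \ref{prop:gap} and \ref{prop:diffuse}).

Finally, we pass from approximate to exact symmetry. Exchanging two such rows of the same sign, together with the corresponding columns, gives a second critical point. We show that the loss is strictly convex on the segment joining the two points, so that they must coincide.

\section{Background and preliminaries}\label{sec:prelim}
From now on $C$ and $c$ denote positive absolute constants which may change from line to line, and the constants in $O(\cdot)$ are absolute. We write $e_1,\ldots,e_n$ for the standard basis and $\one=(1,\ldots,1)$.

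\subsection{The kernel}
\begin{notation}
For $|t|\leq1$, let $s(t)=\sqrt{1-t^2}$ and
\[
K(t)=s(t)+t\arcsin t-1=\frac{t^2}{2}+\psi(t),\qquad \psi(t)=\sum_{k\geq4,\ k\text{ even}}c_kt^k .
\]
All the $c_k$ are positive, and $c_4=1/24$, $c_6=1/80$, $c_8=5/896$. We also denote
\[
\phi(t)=\psi'(t)=\arcsin t-t,\qquad \Omega(t)=\frac{\phi(t)}{t},\qquad \gamma=\frac\pi2-1=0.57079\ldots .
\]
Thus $\phi'=1/s-1$ and $K(1)=\phi(1)=\gamma$. We apply $\phi$ to vectors coordinatewise.
\end{notation}

The power series show that $\Omega(t)/t^2$ increases with $|t|$, and that
\begin{equation}\label{eq:series}
\frac{t^2}2\leq K(t)\leq\frac{t\arcsin t}{2},\qquad \frac{t^2}6\leq\Omega(t)\leq\gamma t^2,\qquad \phi'(t)\geq3\Omega(t).
\end{equation}

\begin{lemma}\label{lem:elementary}
Let $0\leq t\leq1$.
\begin{enumerate}[A.]
\item $\Omega(t)s(t)\leq0.13$, and $\Omega(t)\leq0.35\,t^2$ if $t^2\leq7/9$.
\item $\phi(t)\leq t\arcsin t-K(t)/\gamma\leq0.73\,t\arcsin t-\phi(t)$.
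\item For a unit vector $u$, let $r=u\cdot\phi(u)$ and $\Psi=\sum_m\psi(u_m)$. Then
\[
r-\frac{\Psi+1/2}{\gamma}\leq\gamma-1,\qquad 0.197\,r-\frac{\Psi+1/2}{\gamma}\geq-0.9245 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fink's inequality \cite{Fink} states that $\arcsin t\leq\pi t/(2+s)$, where $s=s(t)$. Hence $\Omega\leq(\pi-2-s)/(2+s)$. The quadratic $0.13(2+s)-s(\pi-2-s)$ has negative discriminant, which gives the first claim of Part A. For the second, evaluate the bound at $t^2=7/9$ and use the monotonicity of $\Omega(t)/t^2$.

For the first inequality of Part B, write
\[
t\arcsin t-\frac{K}{\gamma}-\phi=(1-t)\sum_kc_k\Big[\frac{t^2+t^3+\cdots+t^{k-1}}{\gamma}-kt^{k-1}\Big].
\]
Since $1/\gamma>7/4$, the bracket is at least $-t^6/2$, $t^6$ and $2t^6$ for $k=4,6,8$ respectively, and is non-negative for $k\geq10$. Moreover $-c_4/2+c_6+2c_8>0$. For the second inequality, write
\[
\frac{K/\gamma-0.27\,t\arcsin t-\phi}{t^2}=\frac1{2\gamma}-0.27+\sum_kc_k\Big[\Big(\frac1\gamma-0.27k\Big)t^{k-2}-kt^{k-3}\Big].
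\]
Each bracket decreases on $[0,1]$, and at $t=1$ the left side equals $1-0.27\pi/2-\gamma>0$.

In Part C we have $r=\sum kc_kp_k$ and $\Psi=\sum c_kp_k$, where $p_k=\sum_mu_m^k\in[0,1]$. The first expression is largest when all $p_k=1$. In the second, only $k=4,6,8$ contribute negatively, by less than $0.0483$ in total, and $1/(2\gamma)<0.876$.
\end{proof}

\subsection{Derivatives of the loss}
\begin{notation}\label{not:matrices}
Suppose that $W$ has no zero row. Write $w_j=a_ju_j$ with $a_j>0$ and $|u_j|=1$. Let $t_{jk}=u_j\cdot u_k$, $s_{jk}=s(t_{jk})$, $\mathbf a=(\sqrt{a_j})_j$, and
\[
\lambda=\frac\pi2\Big(\sum_jw_j-\one\Big),\qquad \mu=\sum_ja_j-n,\qquad \rho_j=\sum_ka_ks_{jk}-\sum_ms(u_{jm}).
\]
We define $n\times n$ matrices by
\begin{gather*}
X_{jm}=\sqrt{a_j}\,u_{jm},\qquad Y_{jm}=\sqrt{a_j}\,\phi(u_{jm}),\qquad G=XX^T,\qquad M=X^TX,\\
N_{jk}=\sqrt{a_ja_k}\,\arcsin t_{jk}+(\rho_j-1)\delta_{jk}.
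\end{gather*}
A \emph{variation} is a tuple $\zeta=(\zeta_1,\ldots,\zeta_n)$ of vectors in $\R^n$, and stands for the direction in which $w_j$ has velocity $a_j\zeta_j$. We write $\zeta_j=\alpha_ju_j+z_j$ with $z_j\perp u_j$, and call $\zeta$ \emph{tangential} if all $\alpha_j=0$. Finally,
\[
\|\zeta\|^2=\sum_ja_j|\zeta_j|^2,\qquad \dot t_{jk}=z_j\cdot u_k+z_k\cdot u_j .
\]
\end{notation}

For unit vectors with inner product $t$, the formula of Cho and Saul \cite{CS} reads
\[
2\pi\,\mathbb E[\max(u\cdot x,0)\max(u'\cdot x,0)]=1+\frac\pi2t+K(t).
\]
Hence $F:=2\pi\Lo$ satisfies
\begin{equation}\label{eq:F}
F=\frac{|\lambda|^2}{\pi}+\frac{\mu^2}{2}+F_0,\qquad F_0=\frac12\sum_{j,k}a_ja_kK(t_{jk})-\sum_{j,m}a_jK(u_{jm})+\frac{\gamma n}2 .
\end{equation}
The function $F$ is of class $C^2$ on the matrices without zero rows, since its singular terms are of third order in the angles (see also \cite{SYS}). Note that
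\begin{equation}\label{eq:angles}
|\dot t_{jk}|\leq s_{jk}(|z_j|+|z_k|),\qquad |z_{jm}|\leq s(u_{jm})|z_j| .
\end{equation}
So $\dot t_{jk}^2/s_{jk}$ and $\phi'(u_{jm})z_{jm}^2$ extend continuously by $0$ at their singular points. The next lemma is a rearrangement of known formulas \cite{SS,AF2}.

\begin{lemma}\label{lem:derivatives}
The matrix $W$ is a critical point if and only if
\begin{equation}\label{eq:first}
NX=Y-\mathbf a\lambda^T .
\end{equation}
At every $W$ without zero rows, the second derivative of $F$ along $\zeta$ is
\[
F''(\zeta)=\frac\pi2\Big|\sum_ja_j\zeta_j\Big|^2+\Big(\sum_ja_j\alpha_j\Big)^2+H(\zeta),
\]
where $H=H_1+H_2-H_3+H_4$ and
\begin{align*}
H_1&=\sum_{j<k}a_ja_k\frac{\dot t_{jk}^2}{s_{jk}}, &
H_2&=\sum_{j,k}\sqrt{a_ja_k}\,N_{jk}\,\zeta_j\cdot\zeta_k,\\
H_3&=\sum_{j,m}a_j\phi'(u_{jm})z_{jm}^2, &
H_4&=\sum_ja_j(1-\rho_j)\alpha_j^2-\sum_{j,k}a_ja_k(1-s_{jk})\alpha_j\alpha_k .
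\end{align*}
The second derivative of $F_0$ is obtained from $H$ by replacing each $\rho_j$ by $\rho_j-\mu$.
\end{lemma}

\begin{proof}
For $j\neq k$, put $h=|w_j||w_k|$ and $g=w_j\cdot w_k$. The function $h(1+K(g/h))$ has first derivative $s_{jk}\dot h+\arcsin(t_{jk})\dot g$, and second derivative
\[
h\,\dot t_{jk}^2/s_{jk}+s_{jk}\ddot h+\arcsin(t_{jk})\ddot g .
\]
Here $\ddot h=h(|z_j|^2+|z_k|^2+2\alpha_j\alpha_k)$ and $\ddot g=2h\,\zeta_j\cdot\zeta_k$. The same formulas hold for $j=k$, and when $w_k$ is replaced by a fixed vector $e_m$. Summing, the gradient of $F$ in $w_j$ is
\[
\lambda+\rho_ju_j+\sum_ka_k\arcsin(t_{jk})u_k-u_j-\phi(u_j),
\]
and the second derivative is as stated. The last claim holds because $\mu^2/2$ has second derivative $(\sum a_j\alpha_j)^2+\mu\sum a_j|z_j|^2$.
\end{proof}

\begin{lemma}\label{lem:bounds}
The following hold at every $W$ without zero rows.
\begin{enumerate}[A.]
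\item $G\preceq(\sqrt{a_ja_k}\arcsin t_{jk})_{j,k}\preceq\frac\pi2\|M\|I$, and $|\rho_j-\mu|\leq1+u_j^TMu_j$.
\item A submatrix of $Y$ on which all $|u_{jm}|\leq\eps$ has norm at most $\eps\|M\|^{1/2}$.
\item If $\|M\|=O(1)$, then $|F_0''(\zeta)|=O(\|\zeta\|^2)$, and the derivatives of $X$ and of $N-\mu I$ along $\zeta$ have norm $O(\|\zeta\|+\max_j|\zeta_j|)$. If also $\mu=O(1)$, then $|H(\zeta)|=O(\|\zeta\|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entrywise product with the correlation matrix $(t_{jk})$ preserves positive semi-definiteness and does not increase the norm. Expanding $\arcsin$ in a power series gives the first claim of Part A. The second follows from $0\leq1-s(t)\leq t^2$ and
\begin{equation}\label{eq:rho}
\rho_j-\mu=\sum_m(1-s(u_{jm}))-\sum_ka_k(1-s_{jk}).
\end{equation}

For Part B, bound $|b_jY_{jm}q_m|$ by $\eps\,|b_ju_{jm}|\,|X_{jm}q_m|$ and apply the Cauchy--Schwarz inequality.

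For Part C, \eqref{eq:angles} gives
\begin{gather*}
\frac{|\dot t_{jk}|}{s_{jk}}\leq|z_j\cdot u_k|+|z_k\cdot u_j|+(|z_j|+|z_k|)t_{jk}^2,\\
\frac{|z_{jm}|}{s(u_{jm})}\leq|z_{jm}|+|z_j|u_{jm}^2 .
\end{gather*}
Since $\sum_ka_k(v\cdot u_k)^2\leq\|M\||v|^2$ for every $v$, we get
\[
\sum_ka_k\frac{\dot t_{jk}^2}{s_{jk}^2}=O(|z_j|^2+\|\zeta\|^2),\qquad \sum_{j,k}a_ja_k\frac{\dot t_{jk}^2}{s_{jk}^2}=O(\|\zeta\|^2).
\]
These inequalities bound $H_1$ and $H_3$, the derivative of \eqref{eq:rho}, and the Frobenius norm of the part of $\dot N$ coming from the $\arcsin t_{jk}$. The remaining terms are bounded using Part A and $\sum_ka_k(1-s_{jk})\leq\|M\|$.
\end{proof}

The matrix $N$ is locally Lipschitz in $W$, and we use its derivative only almost everywhere along segments.

\section{Estimates at a local minimum}\label{sec:estimates}
In this section $W$ is a local minimum of $\Lo$.

\begin{lemma}
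$W$ has no zero row.
\end{lemma}

\begin{proof}
Let $f$ and $f^*$ be the functions computed by $W$ and by the teacher, viewed in $L^2$ of the Gaussian measure. Scaling $W$ shows that $\langle f-f^*,f\rangle=0$. If $w_i=0$, then moving $w_i$ in the direction $e_m$ shows that $\langle f-f^*,\max(x_m,0)\rangle\geq0$. Summing over $m$, we get $\|f-f^*\|^2\leq0$. This is impossible, since $f^*$ is singular along $n$ hyperplanes, and $f$ along at most $n-1$.
\end{proof}

\begin{notation}
For each row $i$ we denote
\begin{gather*}
r_i=u_i\cdot\phi(u_i),\qquad \Psi_i=\sum_m\psi(u_{im}),\qquad \theta_i=\max_m|u_{im}|,\\
\omega_i=\sum_{j\neq i}a_jt_{ij}\arcsin t_{ij}.
\end{gather*}
We also put $\nu=-\mu/\gamma$ and $E=\{\one,\lambda\}^\perp$.
\end{notation}

The inner product of the $i$-th row of \eqref{eq:first} with $u_i$ can be written in either of the forms
\begin{gather}
N_{ii}=r_i-\omega_i-\lambda\cdot u_i,\label{eq:diag}\\
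\gamma a_i+\sum_{j\neq i}a_jK(t_{ij})=\frac12+\Psi_i-\mu-\lambda\cdot u_i .\label{eq:radial}
\end{gather}
Multiplying \eqref{eq:radial} by $a_i$ and summing, we obtain
\begin{equation}\label{eq:summed}
\mu(n+\mu)+\lambda\cdot\sum_jw_j+\sum_{i,j}a_ia_jK(t_{ij})=\sum_ia_i\Big(\frac12+\Psi_i\Big)\leq\gamma(n+\mu).
\end{equation}
Since $\lambda\cdot\sum w_j=\lambda\cdot\one+\frac2\pi|\lambda|^2\geq-\pi n/8$, it follows that $\mu\leq\gamma+\pi/8<1$. In particular, Theorems \ref{thm:main} and \ref{thm:distance} are trivial for bounded $n$. We therefore assume that $n$ exceeds a large absolute constant.

\begin{proposition}\label{prop:apriori}
The quantities $\|M\|$, $\|N\|$, $|\mu|$ and $a_i$ are $O(1)$. Moreover, $|\lambda|=O(n^{-1/2})$ and $\nu\geq-C/n$.
\end{proposition}

\begin{proof}
Choose $i$ with $a_i\leq2$. Vary only the row $i$, and sum $F''$ over an orthonormal basis of $u_i^\perp$. This gives $(n-1)\pi a_i^2+na_i\rho_i\geq0$. Since $\rho_i\leq\mu+1$ by \eqref{eq:rho}, we get $\mu\geq-1-2\pi$.

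Let $\Gamma=\|M\|$, so that $\Gamma\geq(n+\mu)/n\geq1/2$. By \eqref{eq:summed} and \eqref{eq:series}, $\|M\|_F^2=O(n)$, and so $\Gamma=O(\sqrt n)$. By \eqref{eq:radial}, $u_j^TMu_j=O(1+|\lambda|)$, and hence $\rho_j=O(1+|\lambda|)$ for all $j$. Taking norms in \eqref{eq:first} and using Lemma \ref{lem:bounds}, we obtain
\[
\sqrt n\,|\lambda|\leq C(\Gamma+|\lambda|)\Gamma^{1/2}.
\]
As $\Gamma^{1/2}=O(n^{1/4})$, this implies $|\lambda|\leq C\Gamma^{3/2}/\sqrt n\leq C\Gamma^{1/2}$. In particular, $N\succeq G-C\Gamma^{1/2}I$.

Now let $v$ be a unit eigenvector of $M$ for the eigenvalue $\Gamma$, and $x=Xv$. Then
\[
\Gamma^2-C\Gamma^{3/2}\leq x^TNx=x^TYv-\Big(v\cdot\sum_jw_j\Big)(\lambda\cdot v)\leq C\Gamma^{3/2}.
\]
Thus $\Gamma=O(1)$, and the bounds on $\lambda$, $N$ and $a_i=G_{ii}$ follow.

Finally, the double sum in \eqref{eq:summed} is at least $\gamma\sum a_i^2\geq\gamma(n+\mu)^2/n$. Hence $\mu(n+\mu)\leq C$.
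\end{proof}

We will use the second order condition in two forms.

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}[A.]
\item If $\zeta$ is tangential and $\|\zeta\|=O(1)$, then
\[
H(\zeta)\geq-Cn^{-1/2}\Big|\sum_ja_j\zeta_j\Big| .
\]
\item For $y,q\in E$, the form $\Lambda(y,q)=(Xy)^TYq$ equals $(Xy)^TN(Xq)$, and
\begin{multline}\label{eq:rotation}
|q|^2\Lambda(y,y)+|y|^2\Lambda(q,q)-2(y\cdot q)\Lambda(y,q)\\
\geq\sum_{j,m}\phi'(u_{jm})\big((Xy)_jq_m-(Xq)_jy_m\big)^2 .
\end{multline}
\end{enumerate}
\end{lemma}

\begin{proof}
For Part A, put $\delta=n^{-1/2}|\sum a_j\zeta_j|=O(1)$, and subtract the weighted mean $\sum a_j\zeta_j/\sum a_j$ from every $\zeta_j$. This changes $\zeta$ by $O(\delta)$ in norm, and hence $H$ by $O(\delta)$. For the new variation, the first term of $F''$ vanishes and the second is $O(\delta^2)$. Now use $F''\geq0$.

The first claim of Part B follows from \eqref{eq:first}. For the second, take the infinitesimal rotation $\zeta_j=(u_j\cdot y)q-(u_j\cdot q)y$. It is tangential and all $\dot t_{jk}=0$. Also $\sum a_j\zeta_j=0$, since $\sum w_j\in E^\perp$. Thus $0\leq F''=H_2-H_3$, which is \eqref{eq:rotation}.
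\end{proof}

\begin{lemma}\label{lem:overlap}
We have $\omega_i\leq1.1\,r_i+o(1)$ as $n\to\infty$, uniformly in $W$ and $i$.
\end{lemma}

\begin{proof}
Choose a unit vector $v$ orthogonal to all $u_j$, $j\neq i$, with $\eta=v\cdot u_i\geq0$. Let $z=v-\eta u_i$ and $h=\sum_m\phi'(u_{im})z_m^2$. For $j\neq i$ we have $z\cdot u_j=-\eta t_{ij}$ and $\eta\leq s_{ij}$. Apply Part A of Lemma \ref{lem:tests} with $\zeta_i=z/\sqrt{a_i}$ and the other $\zeta_j=0$. By \eqref{eq:diag},
\[
0\leq h\leq\eta\omega_i-(1-\eta^2)(\omega_i-r_i)+o(1).
\]
Applying the $i$-th row of \eqref{eq:first} to $v$ gives $\phi(u_i)\cdot z=-\eta\omega_i+o(1)$. Since $3\phi(t)^2\leq t\phi(t)\phi'(t)$, the Cauchy--Schwarz inequality yields
\[
3\eta^2\omega_i^2\leq r_ih+o(1).
\]

All these quantities are bounded. If the lemma were false, we would obtain in the limit numbers $\eta,h,r,\omega$ satisfying both inequalities without error terms, with $\omega>1.1r$. If $r=0$, then $\eta=0$ and $h<0$, which is absurd. If $r>0$, put $x=\eta\omega/r\geq\eta$. Then $0.1(1-\eta^2)\leq x-3x^2$. This forces $\eta\leq x\leq1/3$, and hence $4/45\leq1/12$, which is false.
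\end{proof}

\begin{proposition}\label{prop:spectral}
We have
\begin{equation}\label{eq:spectral}
G-(0.925+\nu)I\preceq N\preceq G-0.42\,I .
\end{equation}
The matrix $N$ has at most three negative eigenvalues, and $G$ has at most three eigenvalues smaller than $0.42$.
\end{proposition}

\begin{proof}
The symmetric matrix $N-G$ is similar to the matrix with diagonal entries $N_{ii}-a_i$ and off-diagonal entries $a_j\phi(t_{ij})$. By \eqref{eq:diag} and \eqref{eq:radial},
\[
N_{ii}-a_i=-\nu+r_i-\frac{\Psi_i+1/2}{\gamma}-\sum_{j\neq i}a_j\Big(t_{ij}\arcsin t_{ij}-\frac{K(t_{ij})}{\gamma}\Big)+o(1).
\]
By Gershgorin's theorem and Part B of Lemma \ref{lem:elementary}, every eigenvalue of $N-G$ lies, for some $i$ and up to $o(1)$, in the interval
\[
-\nu+r_i-\frac{\Psi_i+1/2}{\gamma}+[-0.73\,\omega_i,\,0].
\]
Note that $1-0.73\cdot1.1=0.197$ and $\gamma-1<-0.429$. So \eqref{eq:spectral} follows from Lemma \ref{lem:overlap}, Part C of Lemma \ref{lem:elementary}, and $\nu\geq-C/n$.

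Suppose that $X$ is singular, and let $q$ be a unit vector in its kernel. For $b\perp\mathbf a$, the variation $\zeta_j=b_jq/\sqrt{a_j}$ has $F''=b^TNb-H_3$. Hence $N$ has at most one negative eigenvalue.

Suppose that $X$ is invertible and $N$ has four negative eigenvalues. Then $\Lambda$ is negative definite on a plane in $E$, and an orthonormal basis of this plane contradicts \eqref{eq:rotation}.

The claim about $G$ now follows from \eqref{eq:spectral}.
\end{proof}

Most rows are nearly orthogonal to the exceptional directions in Proposition \ref{prop:spectral}. We measure this as follows.

\begin{notation}
Let $\Pi_N$ be the spectral projection of $N$ onto its negative eigenvalues, and $\Pi_G$ that of $G$ onto its eigenvalues smaller than $0.42$. Let $X^+$ be the pseudo-inverse of $(I-\Pi_G)X$. Thus $\|X^+\|=O(1)$ and $XX^+=I-\Pi_G$. Let $Z=\{j\mid a_j<0.8\}$, and
\begin{gather*}
\kappa_i=n^{-1/2}+|\Pi_Ne_i|+|\Pi_Ge_i|+|\Pi_GNe_i|+\sqrt{a_i}\sum_{j\in Z}|t_{ij}|,\\
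g_i=\phi(u_i)-r_iu_i,\qquad y_i=\sqrt{a_i}\,X^+e_i .
\end{gather*}
\end{notation}

The vector $g_i$ is the component of $\phi(u_i)$ orthogonal to $u_i$. Therefore
\begin{equation}\label{eq:g}
|g_i|\leq|\phi(u_i)-\Omega(\theta_i)u_i|\leq\Omega(\theta_i)s(\theta_i)\leq0.13 .
\end{equation}

\begin{lemma}\label{lem:typical}
We have $\sum_i\kappa_i^2=O(1)$. If $\kappa_i\leq c$, then
\begin{gather*}
\sqrt{\omega_i}\leq\frac{|g_i|}{\sqrt{0.42}}+C\kappa_i,\qquad |y_i-u_i|\leq\frac{|g_i|}{0.42}+C\kappa_i,\\
a_i\geq0.84+\nu-C\kappa_i .
\end{gather*}
\end{lemma}

\begin{proof}
We first prove the three inequalities with the last term of $\kappa_i$ omitted. We have $a_i=G_{ii}\geq0.42(1-\kappa_i^2)\geq0.4$. Put $x=(N-r_iI)e_i$. Then $|x|^2\geq a_i\omega_i$ and $|\Pi_Gx|=O(\kappa_i)$, while $X^Tx=\sqrt{a_i}(g_i-\lambda)$ by \eqref{eq:first}. Since $|X^Tx|^2\geq0.42(|x|^2-|\Pi_Gx|^2)$, the first inequality follows.

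Next, $Xy_i=\sqrt{a_i}e_i+O(\kappa_i)$ and $(Xu_i)_j=\sqrt{a_j}t_{ij}$. So $|X(y_i-u_i)|\leq\sqrt{\omega_i}+C\kappa_i$. On the eigenvectors of $M$ with eigenvalue below $0.42$, the vector $y_i$ has no component, and $u_i=X^Te_i/\sqrt{a_i}$ has a component of norm $O(\kappa_i)$. This gives the second inequality.

The third follows from \eqref{eq:radial}, since $\sum_{j\neq i}a_jK(t_{ij})\leq\omega_i/2\leq0.0202+C\kappa_i$.

The projections have rank at most three, so the squares of the first four terms of $\kappa_i$ have bounded sum. The third inequality then shows that $\card(Z)=O(1)$. As $\sum_ia_it_{ij}^2\leq\|M\|$, the squares of the last terms also have bounded sum.
\end{proof}

We finish with the consequences of \eqref{eq:first} for a single column.

\begin{notation}\label{not:entry}
For a fixed pair $(i,l)$ we abbreviate $a=a_i$, $u=u_{il}$, $s=s(u)$ and $\Omega=\Omega(u)$. We denote
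\begin{gather*}
b=Xe_l-\sqrt a\,ue_i,\qquad \chi=\sum_{j\neq i}a_ju_{jl}\phi(u_{jl}),\\
r'=r_i-u^2\Omega,\qquad \tau=\Omega-N_{ii}.
\end{gather*}
\end{notation}

\begin{lemma}\label{lem:column}
We have $\tau=\Omega s^2-r'+\omega_i+\lambda\cdot u_i$, and
\[
e_i^TNb=\sqrt a\,u\tau+O(|\lambda_l|),\qquad b^TNb=\chi-au^2\tau+O(|\lambda_l|).
\]
If $|u_{jl}|\leq\theta$ for all $j$, then $M_{ll}\leq0.925+\nu+\Omega(\theta)+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:diag}. Put $x=Xe_l$, so that $\mathbf a\cdot x=1+2\lambda_l/\pi$. By \eqref{eq:first},
\[
e_i^TNx=\sqrt a\,u\Omega+O(|\lambda_l|),\qquad x^TNx=au^2\Omega+\chi+O(|\lambda_l|),
\]
and the next two identities follow. Finally, by \eqref{eq:spectral},
\[
M_{ll}^2\leq|Me_l|^2=x^TGx\leq(\Omega(\theta)+0.925+\nu)M_{ll}+O(|\lambda_l|). \qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
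\subsection{Proof of Theorem \ref{thm:distance}}
We first show that few rows have a largest entry of intermediate size.

\begin{proposition}\label{prop:gap}
For every $\eps>0$, the number of rows of a local minimum with $\eps\leq\theta_i\leq1-\eps$ is bounded in terms of $\eps$ alone.
\end{proposition}

\begin{proof}
Let $\Theta$ be the set of $\theta\in[0,1]$ such that, for every neighborhood of $\theta$, the number of rows with $\theta_i$ in that neighborhood is unbounded over all $n$ and all local minima. The set $\Theta$ is closed. The number of rows with $\theta_i$ in a given compact set disjoint from $\Theta$ is bounded. So it suffices to prove that $\Theta\subset\{0,1\}$.

Let $\theta\in\Theta\cap(0,1)$. By Lemma \ref{lem:typical}, there is a sequence of local minima and of pairs $(i,l)$ such that $\kappa_i\to0$ and $|u_{il}|=\theta_i\to\theta$. We use Notation \ref{not:entry}, and \emph{omit terms which tend to $0$ along the sequence}.

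Put $y=y_i$ and $\xi=y-u_i$. We have $Xy=\sqrt a\,e_i$, and hence $\xi\cdot u_i=0$. By Lemma \ref{lem:typical} and \eqref{eq:g},
\begin{equation}\label{eq:small}
\omega_i\leq\Omega^2s^2/0.42\leq0.0403,\qquad |\xi|^2\leq0.1 .
\end{equation}
Moreover $\tau\geq0$, since $r_i\leq\Omega(\theta_i)$. Consider the tangential variation
\[
\zeta_i=z=e_l-uu_i,\qquad \zeta_j=(u_j\cdot y)e_l-u_{jl}\,y\quad(j\neq i).
\]
It has bounded norm. Since $\sum_ja_ju_{jl}=O(1)$, we have $|\sum a_j\zeta_j|=O(1+\sqrt n\,\kappa_i)$. Hence $H_1+H_2\geq H_3$ by Lemma \ref{lem:tests}. We estimate these three terms.

For $j,k\neq i$ we have $\dot t_{jk}=0$ exactly, while
\[
\dot t_{ij}=-ut_{ij}+u(u_j\cdot y)+u_{jl}(1-u_i\cdot y).
\]
The last two terms tend to $0$ in the $\ell^2$ norm with weights $a_j$. For $j\in Z$ we have $t_{ij}\to0$, and for the other $j\neq i$ we have $t_{ij}^2\leq\omega_i/0.8\leq0.051$. In this range
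\[
\frac{t^2}{s(t)}-t\arcsin t\leq\frac{t^4}{s(t)(1+s(t))}\leq\frac{t^4}{1.92}.
\]
Using \eqref{eq:small}, we get
\[
H_1/a\leq u^2\omega_i+\frac{\omega_i^2}{0.8\cdot1.92}\leq u^2\omega_i+3.7\,\Omega^4s^4 .
\]

The matrix with rows $\sqrt{a_j}\zeta_j$ is $\sqrt a\,e_iz^T-by^T$, up to an error tending to $0$ in Frobenius norm. We have $|z|=s$, $z\cdot y=z\cdot\xi$ and $|y|^2=1+|\xi|^2$. By Lemma \ref{lem:column},
\begin{align*}
H_2/a&=(\Omega-\tau)s^2-2u\tau\,z\cdot\xi+|y|^2(\chi/a-u^2\tau)\\
&=\Omega s^2-u^2\tau-\tau|z+u\xi|^2+|y|^2\chi/a\\
&\leq\Omega s^4+u^2r'-u^2\omega_i+|y|^2\chi/a .
\end{align*}

In $H_3$ we keep only the row $i$ and the column $l$, and use $\phi'\geq3\Omega$. Writing $y^{(l)}=y\cdot e_l$, this gives
\[
H_3/a\geq3\Omega s^4+3u^2r'+3(y^{(l)})^2\chi/a .
\]
Since $|\xi\cdot e_l|\leq s|\xi|$, we have $u^2\leq2(y^{(l)})^2+0.2s^2$, and hence $|y|^2-3(y^{(l)})^2\leq1.8s^2-0.4$. The three estimates combine to give
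\begin{equation}\label{eq:key}
2\Omega s^4\leq3.7\,\Omega^4s^4+(1.8s^2-0.4)\,\chi/a .
\end{equation}

If $\theta^2\geq7/9$, then the last term is not positive. Since $3.7\gamma^3<1$, this contradicts \eqref{eq:key}. So if $\Theta\cap(0,1)$ is non-empty, it has a largest element. We take $\theta$ to be this element, and then $\theta^2<7/9$.

\noindent{\bf Claim:} The sequence can be chosen so that $\max_j|u_{jl}|\to\theta$.

Fix a small $\eta>0$. The number of rows $j$ with $\kappa_j\geq\eta$ or $\theta+\eta\leq\theta_j\leq1-\eta$ is bounded in terms of $\eta$. Each of them has at most $\theta^{-2}$ entries with $|u_{jm}|\geq\theta$. There are arbitrarily many candidate rows $i$ with $\kappa_i<\eta$ and $|\theta_i-\theta|<\eta$. Since $M_{ll}=O(1)$, a given column contains the largest entry of boundedly many candidates. We can therefore choose $(i,l)$ so that none of the entries just mentioned lies in the column $l$.

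Now suppose that $|u_{jl}|>\theta+\eta$. Then $j\neq i$, $\kappa_j<\eta$ and $\theta_j>1-\eta$. For small $\eta$ this forces $u_j=\pm e_l+O(\sqrt\eta)$, and so $|t_{ij}|\geq\theta/2$. But $a_it_{ij}^2\leq\omega_j=O(\eta)$ by Lemma \ref{lem:typical} and \eqref{eq:g}. This is impossible for small $\eta$, and the claim is proved.

By the claim, $\chi\leq\Omega\,(M_{ll}-au^2)$. By Lemmas \ref{lem:column}, \ref{lem:typical} and \ref{lem:elementary},
\[
\frac{M_{ll}}{a}-u^2\leq\frac{0.925+0.35u^2}{0.84}-u^2\leq0.53+0.58s^2 .
\]
Also $3.7\Omega^3\leq0.08$. Dividing \eqref{eq:key} by $\Omega$, we obtain
\[
1.92\,s^4\leq(1.8s^2-0.4)(0.53+0.58s^2)=1.044\,s^4+0.722\,s^2-0.212 .
\]
Since $0.722s^2-0.212\leq0.62s^4$ for every $s$, this is a contradiction.
\end{proof}

\begin{definition}
A row $i$ is \emph{$\delta$-aligned} if $\kappa_i\leq\delta$, and $|u_i-\varsigma e_l|\leq\delta$ for some column $l=l(i)$ and some sign $\varsigma=\varsigma(i)$.
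\end{definition}

By Lemma \ref{lem:typical} and \eqref{eq:g}, a $\delta$-aligned row has $\omega_i=O(\delta^2)$. Treating $j\in Z$ and $j\notin Z$ separately, we see that $t_{ij}=O(\delta)$ for all $j\neq i$. Consequently
\begin{equation}\label{eq:aligned}
\max_{j\neq i}|u_{jl}|=O(\delta),\qquad \sum_{j\neq i}a_ju_{jl}^2\leq C\big(s(\theta_i)^2+\omega_i\big)=O(\delta^2).
\end{equation}
Fix a sufficiently small absolute constant $\delta_0$, and let $\A$ be the set of $\delta_0$-aligned rows. By \eqref{eq:aligned}, the map $i\mapsto l(i)$ is injective on $\A$. We denote its image by $\A'$.

\begin{lemma}\label{lem:frobenius}
$\sum_{i\in\A}\big(s(\theta_i)^2+\omega_i\big)=O(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:column} to the pair $(i,l(i))$. For small $\delta_0$ we have $\Omega s^2-r'\geq s^2/2$ and $au^2\geq1/2$. By \eqref{eq:aligned}, $\chi\leq C\delta_0^2(s^2+\omega_i)$. Since $b^TNb\geq-C|\Pi_Nb|^2$, we obtain
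\[
s^2+\omega_i\leq C\big(\kappa_i^2+|\Pi_NXe_l|^2+|\lambda_l|+|\lambda\cdot u_i|\big).
\]
Sum over $i\in\A$. The first two terms have bounded sum. The sums of the last two are $O(\sqrt n\,|\lambda|)=O(1)$ by the Cauchy--Schwarz inequality.
\end{proof}

It remains to treat the rows all of whose entries are small. For these, the gain from a rotation may be as small as $1/n$, so we use the exact inequality \eqref{eq:rotation} and average it.

\begin{proposition}\label{prop:diffuse}
$n-\card(\A)=O(1)$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the set of positions $(j,m)$ outside $\A\times\A'$. Call $a_ju_{jm}^2$ the \emph{mass}, and $a_ju_{jm}^2\Omega(u_{jm})$ the \emph{weight}, of a position. For small $\eps>0$, let $R$ be the set of rows outside $\A$, and $J$ the set of columns outside $\A'$, in which all $|u_{jm}|<\eps$.

By Proposition \ref{prop:gap} and Lemmas \ref{lem:typical} and \ref{lem:frobenius}, the number of positions in $\mathcal O$ with $|u_{jm}|\geq\eps$ is bounded in terms of $\eps$. Hence so is the number of rows outside $\A\cup R$, and of columns outside $\A'\cup J$. Using Lemma \ref{lem:frobenius} and \eqref{eq:aligned} again, the mass of $\mathcal O\setminus(R\times J)$ is at most some number $k(\eps)$ depending only on $\eps$.

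Let $S$ be the weight of $R\times J$, and $S'$ that of $(R\times J^c)\cup(R^c\times J)$.

\noindent{\bf Claim:} For $\eps\leq c$, we have $S\leq4S'+C\eps$.

We first deduce the proposition from the claim. Applying the claim with one fixed $\eps$ shows that $\mathcal O$ has weight $O(1)$. Fix a small $\eta>0$, and choose $\eta=\eps_1>\eps_2>\cdots$ with $k(\eps_h)\eps_{h+1}^2\leq\eta$. For some $h\leq C/\eta$, the positions of $\mathcal O$ with $\eps_{h+1}\leq|u_{jm}|<\eps_h$ have total weight at most $\eta$. For $\eps=\eps_h$ we then have $S'\leq2\eta$, and so $S\leq C\eta$.

On the other hand, suppose that $n'=n-\card(\A)$ is large in terms of $\eta$. Then $R\times J$ has mass at least $n'/2$, and at most $n'^2$ positions. By \eqref{eq:series} and the Cauchy--Schwarz inequality, $S\geq c$. For $\eta$ small this is a contradiction.

We now prove the claim. By Lemma \ref{lem:bounds}, the submatrices of $Y$ formed by the rows in $R$, and by the columns in $J$, have norm $O(\eps)$. For $i\in R$, let $p_i$ be the orthogonal projection of $e_i$ onto
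\[
\{p\in\R^R\mid\Pi_Gp=0,\ X^+p\in E\}.
\]
This subspace has codimension at most $5$ in $\R^R$. Put $v_i=X^+p_i$, so that $v_i\in E$ and $Xv_i=p_i$. For $l\in J$, let $q_l$ be the orthogonal projection of $e_l$ onto $\R^J\cap E$.

Put $\kappa_i'=\kappa_i+|p_i-e_i|$. Let $R_0\subset R$ and $J_0\subset J$ be defined by $\kappa_i'\leq\sqrt\eps$ and $|q_l-e_l|\leq\sqrt\eps$. This discards $O(1/\eps)$ rows and columns, each of weight $O(\eps^2)$. For $i\in R_0$ we have $|\phi(u_i)|\leq\eps\sqrt{r_i}$, and Lemma \ref{lem:typical} gives
\begin{equation}\label{eq:vi}
\sqrt{a_i}\,v_i=u_i+O(\eps\sqrt{r_i}+\kappa_i').
\end{equation}

Apply \eqref{eq:rotation} to $v_i$ and $q_l$, and keep only the term $(i,l)$ on the right. This term is $\phi'(u_{il})(1+O(\sqrt\eps))\geq2.9\,\Omega(u_{il})$. Multiply by $a_iu_{il}^2$ and sum over $R_0\times J_0$. We obtain
\begin{multline}\label{eq:average}
2.9\,S-C\eps\leq\sum_{i\in R_0}d_i\,p_i^TYv_i+\sum_{l\in J_0}d_l'\,(Xq_l)^TYq_l\\
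+C\sum_{(i,l)\in R\times J}a_iu_{il}^2\,|p_i^TYq_l| ,
\end{multline}
where $d_i=\sum_{l\in J_0}a_iu_{il}^2|q_l|^2$ and $d_l'=\sum_{i\in R_0}a_iu_{il}^2|v_i|^2$. Clearly $0\leq d_i\leq a_i$. By \eqref{eq:vi} and Lemmas \ref{lem:typical} and \ref{lem:column},
\[
0\leq d_l'\leq\frac{0.925+\nu}{0.84+\nu}+O(\sqrt\eps)\leq1.2 .
\]

In the first sum of \eqref{eq:average}, replace the left factor $p_i$ by $e_i$. The change is the trace of a matrix of bounded rank and of norm $O(\eps)$, so it is $O(\eps)$. By \eqref{eq:vi},
\[
e_i^TYv_i=r_i+O(\eps^2r_i+\eps\sqrt{r_i}\,\kappa_i').
\]
Since $\sum_{i\in R}a_ir_i\leq S+S'$, the first sum is at most $S+S'+C\eps(1+S+S')$.

For the same reason, replacing both $q_l$ by $e_l$ in the second sum changes it by $O(\eps)$. As $(Xe_l)^TYe_l$ is the weight of the column $l$, this sum is at most $1.2(S+S')+C\eps$.

In the third sum, the matrix $(p_i^TYq_l-Y_{il})$ has bounded rank and norm $O(\eps)$, hence Frobenius norm $O(\eps)$. Moreover $|Y_{il}|\leq C\eps\,\Omega(u_{il})$, and $\sum(a_iu_{il}^2)^2=O(S)$. So this sum is at most $C\eps(1+S)$.

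Altogether, $2.9S\leq2.2(S+S')+C\eps(1+S+S')$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
For every row we have
\begin{equation}\label{eq:Psi}
0\leq\gamma-\frac12-\Psi_i\leq\psi(1)-\psi(\theta_i)\leq s(\theta_i)^2 .
\end{equation}
By \eqref{eq:radial} and Lemma \ref{lem:frobenius}, it follows that $\sum_{i\in\A}|a_i-1-\nu|=O(1)$. By Proposition \ref{prop:diffuse}, $-\gamma\nu=\mu=\nu\,\card(\A)+O(1)$. Hence
\begin{equation}\label{eq:nu}
\nu=O(1/n),\qquad \sum_i|a_i-1|=O(1).
\end{equation}
Let $D$ be a signed permutation matrix whose $i$-th row is $\varsigma(i)e_{l(i)}$ for $i\in\A$. Lemma \ref{lem:frobenius}, Proposition \ref{prop:diffuse} and \eqref{eq:nu} give $\|W-D\|_F=O(1)$.

Finally, by \eqref{eq:F} and \eqref{eq:summed},
\[
2F_0=\gamma n-\sum_ia_i\Big(\frac12+\Psi_i\Big)-\mu(n+\mu)-\lambda\cdot\sum_jw_j .
\]
This is $O(1)$ by \eqref{eq:Psi} and \eqref{eq:nu}, and so $F=O(1)$.
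\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We need one more inequality.

\begin{lemma}\label{lem:coercive}
For every real matrix $B$ and all vectors $v,b$ of the appropriate sizes,
\[
|Bv+b|^2+\gamma|v|^2+|B^Tb|^2-0.925|b|^2\geq0.008\,(|v|^2+|b|^2).
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\Big|Bv+\frac b4\Big|^2+\Big|B^Tb+\frac{3v}4\Big|^2+\Big(\gamma-\frac9{16}\Big)|v|^2+\Big(\frac{15}{16}-0.925\Big)|b|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta>0$ be a small absolute constant. Call a row $i$ \emph{good} if it is $\delta$-aligned and $|a_i-1|\leq\delta$. By Proposition \ref{prop:diffuse}, Lemmas \ref{lem:typical} and \ref{lem:frobenius}, and \eqref{eq:nu}, all but $O(\delta^{-2})$ rows are good.

Let $i\neq i'$ be good rows with the same sign $\varsigma$, and with columns $l,l'$. Let $W'$ be obtained from $W$ by exchanging the rows $i,i'$ and the columns $l,l'$. It suffices to prove that $W'=W$. Indeed, these exchanges generate a conjugate of $\Delta(\Sy_p\times\Sy_q)$, where $p$ and $q$ count the good rows of each sign.

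Suppose that $W'\neq W$. Both matrices are critical points of $F$. We obtain a contradiction by showing that $F''>0$ in the direction $W'-W$ at every point of the segment joining them.

The rows $i$ and $i'$ of $W'-W$ have norm $O(\delta)$. Every other row $j$ equals $a_j(u_{jl'}-u_{jl})(e_l-e_{l'})$. By \eqref{eq:aligned}, no row vanishes on the segment, and $\|M\|$ remains bounded. We now use Notation \ref{not:matrices} at an arbitrary point of the segment. The direction $W'-W$ is a variation $\zeta$ with
\[
\zeta_j=\beta_j(e_l-e_{l'})\quad(j\neq i,i'),\qquad \|\zeta\|+\max_j|\zeta_j|=O(\delta).
\]
By \eqref{eq:aligned}, we also have $\sum_ja_j\alpha_j=O(\delta)$. So by Lemma \ref{lem:bounds}, each of $\mu$, $X$ and $N$ varies by $O(\delta)$ along the segment. Using \eqref{eq:diag}, \eqref{eq:spectral} and \eqref{eq:nu} at $W$, we see that the following hold everywhere on it.
\begin{enumerate}[i.]
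\item $N\succeq G-(0.925+C\delta)I$.
\item For $k\in\{i,i'\}$, we have $Ne_k=\gamma e_k+O(\delta)$, $Ge_k=e_k+O(\delta)$, and hence $\rho_k=O(\delta)$.
\item $u_i=\varsigma e_l+O(\delta)$ and $u_{i'}=\varsigma e_{l'}+O(\delta)$. For $j\neq i,i'$, we have $u_{jl},u_{jl'}=O(\delta)$, and hence $\alpha_j=O(\delta|\zeta_j|)$.
\end{enumerate}

Call a term \emph{negligible} if it is $O(\delta\|\zeta\|^2)$. In $H_4$, the terms involving a row $j\neq i,i'$ are negligible by (iii). The coefficients of $\alpha_i^2$, $\alpha_{i'}^2$ and $\alpha_i\alpha_{i'}$ are $O(\delta)$ by (ii). So $H_4$ is negligible.

The term $H_3$ is also negligible. For the positions $(i,l)$ and $(i',l')$, this follows from \eqref{eq:angles}. At all other positions in the rows $i,i'$ or the columns $l,l'$, we have $\phi'=O(\delta^2)$. At the remaining positions, $z_{jm}=-\alpha_ju_{jm}$ and $|\alpha_j|\leq s(u_{jm})|\zeta_j|$. Thus $\phi'(u_{jm})z_{jm}^2\leq|\alpha_j||\zeta_j|u_{jm}^2$, and we conclude by (iii).

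Let $b=(\sqrt{a_j}\beta_j)_{j\neq i,i'}$, and let $B$ be $X$ with the rows $i,i'$ deleted. For $j\neq i,i'$,
\[
\dot t_{ij}=\zeta_i\cdot u_j+\varsigma\beta_j-\alpha_it_{ij}+O(\delta|\beta_j|),
\]
and similarly for $i'$, with $-\varsigma$ in place of $\varsigma$. Up to negligible terms, we therefore have
\begin{align*}
H_1&\geq|B\zeta_i+\varsigma b|^2+|B\zeta_{i'}-\varsigma b|^2,\\
H_2&\geq\gamma|\zeta_i|^2+\gamma|\zeta_{i'}|^2+2\big(|B^Tb|^2-0.925|b|^2\big).
\end{align*}
The first two terms of $F''$ are non-negative. Applying Lemma \ref{lem:coercive} twice, we obtain
\[
F''(\zeta)\geq(0.008-C\delta)\|\zeta\|^2,
\]
which is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
A matrix fixed by $\Delta(\Sy_p\times\Sy_q)$ has at most $(n-p-q+2)^2+2$ distinct entries. This proves the first claim.

By Theorem \ref{thm:main}, every local minimum can be moved by the group into one of $O(n)$ such fixed subspaces, where it is a local minimum of the restriction of $\Lo$. By \eqref{eq:F}, these restrictions belong to finitely many families, with $p$ and $q$ as parameters, which are definable in the o-minimal structure $\R_{\mathrm{an}}$ \cite{vdDM}.

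The set of values of a real function on $\R^k$ at its local minima is countable, since each such value is the minimum over a ball with rational center and radius. For our restrictions this set is also definable, and hence finite. The finite members of a definable family have bounded cardinality \cite{vdDM}, which proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}
\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $D$ be the diagonal matrix whose first $p$ diagonal entries are $-1$, and whose others are $1$. The function $F_0$ is unchanged when a row changes sign. So $F_0$ and its gradient vanish at $D$, as they do at the identity.

At $D$ we have $N-\mu I=\gamma I$. By Lemma \ref{lem:bounds}, $N-\mu I=\gamma I+O(\delta)$ on the ball $\|W-D\|_F\leq\delta$. As in the previous proof, the terms of $F_0''$ corresponding to $H_3$ and $H_4$ are $O(\delta\|\zeta\|^2)$ on this ball, while $H_1\geq0$. For a small absolute $\delta$, it follows that on the ball
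\[
c\|W-D\|_F^2\leq F_0(W)\leq C\|W-D\|_F^2 .
\]

Let $W_0=D+\frac2n\one(e_1+\cdots+e_p)^T$. Then $\|W_0-D\|_F^2=4p/n$, and at $W_0$ we have $\lambda=0$ and $\mu=O(p/n)$. Thus $F(W_0)=O(p/n)$, whereas $F\geq c\delta^2$ on the boundary of the ball. If $p/n$ is small enough, the minimum of $F$ on the ball is attained in the interior, and is a local minimum of $\Lo$.

Distinct signed permutation matrices are at distance at least $2$. So the isotropy group of this local minimum is contained in that of $D$, which is $\Delta(\Sy_p\times\Sy_{n-p})$. For the same reason, different values of $p$ give different orbits.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}
We have shown that in every local minimum of $\Lo$, all but a bounded number of neurons fall into two classes within which they are exactly interchangeable. Several questions remain.

The first is whether exceptional neurons occur at all for large $n$, that is, whether one can take $p+q=n$ in Theorem \ref{thm:main}. Our argument does not control the rows which are correlated with the exceptional directions of Proposition \ref{prop:spectral}.

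A second problem is to determine the best bound on the loss in Theorem \ref{thm:distance}, and the exact number of orbits of local minima. By Theorem \ref{thm:main}, both are now questions about functions of a bounded number of variables.

Finally, we used repeatedly that the number of neurons equals the dimension of the input. It would be interesting to know whether the symmetry breaking remains bounded when the student has a bounded number of additional neurons, or when the second layer is trained as in \cite{AF4}.

\begin{thebibliography}{99}
\bibitem{AF1} Y.~Arjevani and M.~Field. On the principle of least symmetry breaking in shallow ReLU models. arXiv:1912.11939, 2019.
\bibitem{AF2} Y.~Arjevani and M.~Field. Analytic characterization of the Hessian in shallow ReLU models: a tale of symmetry. In {\em Advances in Neural Information Processing Systems 33}, 2020.
\bibitem{AF3} Y.~Arjevani and M.~Field. Symmetry \& critical points for a model shallow neural network. {\em Physica D}, 427:133014, 2021.
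\bibitem{AF4} Y.~Arjevani and M.~Field. Analytic study of families of spurious minima in two-layer ReLU neural networks: a tale of symmetry II. In {\em Advances in Neural Information Processing Systems 34}, 2021.
\bibitem{CS} Y.~Cho and L.~K. Saul. Kernel methods for deep learning. In {\em Advances in Neural Information Processing Systems 22}, 2009.
\bibitem{vdDM} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. {\em Duke Math. J.}, 84:497--540, 1996.
\bibitem{Fink} A.~M. Fink. Two inequalities. {\em Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat.}, 6:48--49, 1995.
\bibitem{FJK} A.~Frieze, M.~Jerrum, and R.~Kannan. Learning linear transformations. In {\em Proc. 37th IEEE Symposium on Foundations of Computer Science}, 1996.
\bibitem{GHJY} R.~Ge, F.~Huang, C.~Jin, and Y.~Yuan. Escaping from saddle points: online stochastic gradient for tensor decomposition. In {\em Proc. Conference on Learning Theory}, 2015.
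\bibitem{GLM} R.~Ge, J.~D. Lee, and T.~Ma. Learning one-hidden-layer neural networks with landscape design. In {\em Proc. International Conference on Learning Representations}, 2018.
\bibitem{Liu} J.~Liu. A general topological symmetry index for critical orbits in neural network loss landscapes. arXiv:2610.28864, 2026.
\bibitem{Rie} C.~Riener. On the degree and half-degree principle for symmetric polynomials. {\em J. Pure Appl. Algebra}, 216:850--856, 2012.
\bibitem{SS} I.~Safran and O.~Shamir. Spurious local minima are common in two-layer ReLU neural networks. In {\em Proc. International Conference on Machine Learning}, 2018.
\bibitem{SYS} I.~Safran, G.~Yehudai, and O.~Shamir. The effects of mild over-parameterization on the optimization landscape of shallow ReLU neural networks. In {\em Proc. Conference on Learning Theory}, 2021.
\bibitem{Sch} I.~Schneider. Metric rarity and the emergence of symmetry in $G$-invariant potential surfaces. arXiv:2603.00011, 2026.
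\bibitem{Tim} V.~Timofte. On the positivity of symmetric polynomial functions. Part I: General results. {\em J. Math. Anal. Appl.}, 284:174--190, 2003.
\end{thebibliography}

\end{document}
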